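\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Ebb}[1]{\Eb\left[#1\right]}
\newcommand{\IntOI}{\int_0^\infty}
\renewcommand{\Re}{\mathtt{Re}}
\renewcommand{\Im}{\mathtt{Im}}

\title{Exponential functionals on a deterministic horizon -- explicit expressions for arbitrary subordinators and symmetric L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate every finite complex moment of the exponential functional of an arbitrary subordinator on a deterministic horizon. The series obtained under regularity conditions by Barker and Savov, and by Palmowski, Sariev and Savov, turns out to represent the moments if and only if the Laplace exponent is unbounded. In the remaining, compound Poisson, case it has to be corrected by an integral, which we compute. We find the exact asymptotic behaviour of the terms of the series and a truncation bound with explicit constants. The series is shown to stem from an expansion, with positive terms, of the Laplace transform of the functional, which is therefore completely monotone in time. Finally, for any symmetric L\'evy process, we express the moments with real part in $(-1,0)$ through the characteristic exponent.
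\end{abstract}

\section{Introduction, background and motivation}

Given a L\'evy process $\xi=(\xi_t)_{t\geq0}$, possibly killed, with L\'evy--Khintchine exponent $\Psi$, consider the exponential functional
\[I_\Psi(t):=\int_0^te^{-\xi_s}ds,\qquad t\in(0,\infty].\]
If $\xi$ is a subordinator with Laplace exponent $\phi$, we write $I_\phi(t)$ instead. On an infinite or an independent exponential horizon, the moments are known in full generality in terms of Bernstein-gamma functions, see \cite{PS} and the surveys \cite{BY,MS2}. For fixed $t$ few formulae are available beyond the Brownian case \cite{Yor}. Salminen and Vostrikova \cite{SV} computed positive integer moments. L\"opker and van Leeuwaarden \cite{LvL} studied integer and fractional moments of the TCP process, which corresponds to a multiple of a Poisson process. Barker and Savov \cite[Theorem 2.14]{BS} discovered a series in the exponentials $e^{-\phi(k)t}$ for $\Eb[I_\phi^z(t)]$, $\Re(z)>0$, and proved it when the lower Matuszewska index of $\phi'$ exceeds $-1$. Palmowski, Sariev and Savov \cite[Theorem 2.10]{PSS} extended it to negative $\Re(z)$ and relaxed the hypothesis to
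\begin{equation}\label{eq:old}
\limsup_{x\to\infty}\frac{\phi'(x)}{\phi'(2x)}<\infty,\qquad \lim_{x\to\infty}x^2\phi'(x)=\infty,\qquad \phi(\infty)=\infty.
\end{equation}
As far as we know, this is the strongest result to date, see the accounts in \cite[Section 1]{MS1} and \cite[Section 1.1]{MS2}.

Our first aim is to settle the problem for all subordinators. Theorem \ref{thm:main} shows that the first two conditions in \eqref{eq:old} can be dropped, that the third is necessary, and what has to be added to the series when it fails. It covers every $z$ for which the moment exists. Theorem \ref{thm:terms} gives the exact order of the terms, and Theorem \ref{thm:LT} passes from the moments to the Laplace transform of $I_\phi(t)$.

The proofs in \cite{BS,PSS} rest on estimates of long products, which is where the regularity of $\phi$ is needed. We rely on positivity instead. For $z\in(-1,0)$, the zeros and poles of the Laplace transform of $t\mapsto\Eb[I^z_\phi(t)]$ interlace, so that it is a Stieltjes function. Its inversion gives an identity between two positive measures, from which all other moments follow. Interlacing is a classical device, applied to Wiener--Hopf factors, for example, in \cite{KKP}.

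Our second aim is to go beyond monotone paths. For symmetric $\xi$, it was found in \cite{PSS} that $\Eb[I_\Psi^{-1/2}(t)]=t^{-1/2}$. Theorem \ref{thm:sym} evaluates the moments on the whole strip $-1<\Re(z)<0$.

Section \ref{sec:main} contains the notation, the statements and some examples. All proofs are given in Section \ref{sec:proofs}.

\section{Main results}\label{sec:main}

\subsection{Preliminary definitions and notation}

We write $z=a+ib$ throughout. Empty products equal $1$, and complex powers and logarithms are principal. Let
\begin{equation}\label{eq:Bern}
\phi(z)=\phi(0)+dz+\IntOI(1-e^{-zy})\mu(dy)
\end{equation}
be a non-constant Bernstein function, defined wherever the integral converges absolutely. The associated subordinator $\xi$ is sent to $\infty$ at rate $\phi(0)$, and $I_\phi:=I_\phi(\infty)$. The Bernstein-gamma function $W_\phi$ satisfies $W_\phi(z+1)=\phi(z)W_\phi(z)$ on $\Re(z)>0$ and $W_\phi(1)=1$. We use two known facts about it: for $\Re(z)>-1$,
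\begin{align}
\Ebb{I_\phi^z}&=\frac{\Gamma(z+1)}{W_\phi(z+1)},\label{eq:Mellin}\\
W_\phi(z+1)&=\lim_{n\to\infty}\phi(n)^z\prod_{j=1}^n\frac{\phi(j)}{\phi(j+z)},\label{eq:Gauss}
\end{align}
see \cite[Theorem 2.4]{PS} and \cite[Theorem 2.8, Lemma 2.10]{BS}.

Let $D_\phi$ be the half-line of those real $a$ for which one of the following holds:
\begin{itemize}
\item $a>-1$;
\item $a=-1$, $\phi(0)=0$ and $\int_1^\infty y\,\mu(dy)<\infty$;
\item $a<-1$, $\phi(0)=0$ and $\int_1^\infty e^{-(a+1)y}\mu(dy)<\infty$.
\end{itemize}
These are exactly the $a$ with $\Eb[I_\phi^a(t)]<\infty$, see Lemma \ref{lem:moments}. Next, set
\[\lambda_0:=0,\qquad \lambda_k:=\phi(k)\quad(k\geq1),\qquad \lambda:=\phi(\infty)\in(0,\infty].\]
We have $\lambda<\infty$ precisely when $\xi$ is a possibly killed compound Poisson process. For $k\geq0$ put
\[\phi_{(k)}(z):=\phi(k+z)-\lambda_k,\qquad J_k:=I_{\phi_{(k)}},\qquad \Delta_k:=\prod_{j=0}^{k-1}(\lambda_k-\lambda_j).\]
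Thus $\phi_{(0)}=\phi$, whereas for $k\geq1$ the Bernstein function $\phi_{(k)}$ has no killing term and has L\'evy measure $e^{-ky}\mu(dy)$. The coefficients of the series in \cite{BS,PSS} are
\begin{equation}\label{eq:H}
H_k(z):=\frac{\Ebb{J_k^z}}{\Delta_k}\prod_{j=1}^k\bigl(\lambda_k-\phi(z+j)\bigr),\qquad \Re(z)\in D_\phi.
\end{equation}
Here $\Eb[J_k^z]$ is $\Gamma(z+1)/W_{\phi_{(k)}}(z+1)$ or, if $\Re(z)\leq-1$, its continuation.

\subsection{Exponential functionals of subordinators}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $\phi$ be any non-constant Bernstein function. Then, for all $t>0$ and $\Re(z)\in D_\phi$,
\begin{equation}\label{eq:main}
\Ebb{I_\phi^z(t)}=\sum_{k\geq0}H_k(z)e^{-\lambda_kt}+\frac{1}{\Gamma(-z)}\int_\lambda^\infty G(x,z)e^{-xt}dx.
\end{equation}
The integral is absent if $\lambda=\infty$, and otherwise
\begin{equation}\label{eq:G}
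G(x,z):=\frac{(x-\lambda)^{-z}}{x}\prod_{j\geq1}\frac{x-\phi(j+z)}{x-\phi(j)},\qquad x>\lambda.
\end{equation}
The series, the integral and the product converge absolutely, and $G(x,z)>0$ for real $z$. In particular, for any real $z\in D_\phi\setminus\{0,1,2,\dots\}$, the series alone equals $\Eb[I^z_\phi(t)]$ if and only if $\phi(\infty)=\infty$.
\end{theorem}

\begin{remark}
Theorem 2.10 in \cite{PSS} is the case where \eqref{eq:old} holds and $\Re(z)$ lies in the interior of $D_\phi$. The constant $\phi$ that we exclude are trivial, as $I_\phi(t)$ is then the minimum of $t$ and the lifetime.
\end{remark}

At negative integers the formula simplifies and extends \cite[Corollary 2.16]{PSS}.

\begin{corollary}\label{cor:neg}
Let $n\geq1$ be an integer with $-n\in D_\phi$, and set $Q_n(x):=\prod_{j=1}^{n-1}(x-\phi(-j))$. Then, for $t>0$,
\begin{equation}\label{eq:neg}
(n-1)!\,\Ebb{I_\phi^{-n}(t)}=\sum_{k\geq0}\phi'(k)Q_n(\phi(k))e^{-\phi(k)t}+\int_\lambda^\infty Q_n(x)e^{-xt}dx.
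\end{equation}
\end{corollary}

\begin{remark}
For $n=1$ the right-hand side is $t^{-1}\Eb[\xi_t/(1-e^{-\xi_t})]$, where the ratio is read as $1$ if $\xi_t=0$. This case also follows from cyclic exchangeability, see Chaumont, Hobson and Yor \cite{CHY}. The integral is then $e^{-\lambda t}/t$, the contribution of the event $\{\xi_t=0\}$.
\end{remark}

The next result describes how fast the series converges.

\begin{theorem}\label{thm:terms}
Let $\phi$ be any non-constant Bernstein function. If $a=\Re(z)>-1$ and $m=\lceil a\rceil$, then, for $k>m$, $n\geq m$ and $t>0$,
\begin{align}
|H_k(z)|&\leq\frac{\phi'(k)}{|\Gamma(-z)|\,\lambda_k(\lambda_k-\lambda_m)^a},\label{eq:bound}\\
\sum_{k>n}|H_k(z)|e^{-\lambda_kt}&\leq\frac{e^{-\lambda_nt}}{t\,|\Gamma(-z)|\,\lambda_{n+1}(\lambda_{n+1}-\lambda_m)^a}.\label{eq:tail}
\end{align}
If $\lambda=\infty$, then, for any fixed $z$ with $\Re(z)\in D_\phi$,
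\begin{equation}\label{eq:asymp}
H_k(z)=\frac{\phi'(k)}{\Gamma(-z)\,\phi(k)^{z+1}}\left(1+\mathrm{O}\left(\frac1{\phi(k)}\right)\right),\qquad k\to\infty.
\end{equation}
\end{theorem}

\begin{remark}
The upper bounds in \cite[Lemma 3.8]{PSS} have the form $\phi'(k)\phi(k)^{-a-1}$ times either a small power of $\phi(k)/\phi'(k)$ or an exponential factor. By \eqref{eq:asymp}, no such factor is needed, and what remains is the true order for $z\notin\{0,1,2,\dots\}$.
\end{remark}

We now turn to the law of $I_\phi(t)$. Define
\begin{equation}\label{eq:p}
p_k(s):=\frac{s^k}{\Delta_k}\Ebb{e^{-sJ_k}}>0,\qquad s>0,\ k\geq0.
\end{equation}

\begin{theorem}\label{thm:LT}
Let $\phi$ be any non-constant Bernstein function and $s>0$. Then $t\mapsto\Eb[e^{-sI_\phi(t)}]$ is the Laplace transform of a probability measure on $[0,\infty)$ whose restriction to $[0,\lambda)$ is $\sum_kp_k(s)\delta_{\lambda_k}$. In particular, if $\lambda=\infty$, then $\sum_kp_k(s)=1$ and
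\begin{equation}\label{eq:LT}
\Ebb{e^{-sI_\phi(t)}}=\sum_{k\geq0}p_k(s)e^{-\lambda_kt},\qquad t\geq0.
\end{equation}
\end{theorem}

\begin{remark}
Let $\lambda=\infty$. Stopping \eqref{eq:LT} at $k=n$ gives an error of at most $e^{-\phi(n+1)t}$, uniformly in $s$. Also, by Bernstein's and Tonelli's theorems, every completely monotone $f$ satisfies
\[\Ebb{f(I_\phi(t))}=\sum_{k\geq0}\frac{(-1)^k\Ebb{f^{(k)}(J_k)}}{\Delta_k}e^{-\lambda_kt}.\]
When $\phi(z)=z$, we have $J_k=1$ and $\Delta_k=k!$, and this is the Taylor series of $f(1-e^{-t})$ about $1$.
\end{remark}

\subsection{Moments of exponential functionals of symmetric processes}

Let $\xi$ be an unkilled symmetric L\'evy process, so that $\Eb[e^{iu\xi_t}]=e^{-t\psi(u)}$ with $\psi(u)=-\Psi(iu)\geq0$. For $-1<\Re(z)<0$ and $x>0$, set
\[\rho_z(u):=\frac{-\sin2\pi z}{\cosh2\pi u-\cos2\pi z},\]
\[A_z(x):=\IntOI\mathbb{I}_{\{\psi(u)<x\}}\rho_z(u)du,\qquad B_z(x):=\IntOI\ln|x-\psi(u)|\,\rho_z(u)du.\]

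\begin{theorem}\label{thm:sym}
Let $\xi$ be any unkilled symmetric L\'evy process and $-1<\Re(z)<0$. Then $B_z(x)$ is well defined for almost every $x$ and, for all $t>0$,
\begin{equation}\label{eq:sym}
\Ebb{I_\Psi^z(t)}=\frac{\Gamma(z+1)}{\pi}\IntOI e^{-xt}\cos\bigl(\pi A_z(x)\bigr)e^{-B_z(x)}\frac{dx}{\sqrt x},
\end{equation}
the integral being absolutely convergent. For real $z$ the integrand is positive, and so the moment is completely monotone in $t$.
\end{theorem}

\begin{remark}
As $\rho_{-1/2}\equiv0$, we recover the identity $\Eb[I_\Psi^{-1/2}(t)]=t^{-1/2}$ of \cite{PSS}, with no exception for compound Poisson processes. The different expression displayed for such processes in Corollary 2.3 of the arXiv version of \cite{PSS} should be replaced by this one: it vanishes as $t\to0$, whereas the moment is at least $t^{-1/2}$ times the probability of no jump before $t$. Our method of inversion in time is modelled on the work of Kwa\'snicki, Ma\l ecki and Ryznar \cite{KMR} on suprema of symmetric processes.
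\end{remark}

\subsection{Illustrative examples and discussion}

We give three applications of Theorem \ref{thm:main} that lie outside the scope of \cite{BS,PSS}.

First, take $\phi(0)=d=0$ and $\mu=\sum_{n\geq1}\delta_{y_n}$, where $y_1=1/2$ and $y_{n+1}=e^{-1/y_n}\leq y_n/2$. Then $\lambda=\infty$, so the series represents the moments. At $x_n=y_n^{-2}$, however,
\[\phi'(x_n)=\sum_{j\geq1}y_je^{-x_ny_j}\leq e^{-1/y_n}+2y_{n+1}=3e^{-\sqrt{x_n}}.\]
Each of the first two conditions in \eqref{eq:old} forces a polynomial lower bound on $\phi'$, so both fail.

Second, take the tempered stable exponent $\phi(z)=(z+1)^\beta-1$, $\beta\in(0,1)$. Here $D_\phi=[-2,\infty)$, and at the endpoint \eqref{eq:neg} gives
\[\Ebb{I_\phi^{-2}(t)}=\beta e^t\sum_{k\geq1}k^{2\beta-1}e^{-k^\beta t}.\]

Third, take $\phi(z)=z/(z+1)$, which corresponds to a compound Poisson process with exponential jumps. Then $\lambda=1$, $\Delta_k=(k+1)^{-k}$, and the integer moments of $J_k/(k+1)$ show that it has the gamma law with shape $k+2$. With $v=1/(x-1)$, the product in \eqref{eq:G} equals $\Gamma(z+2)\Gamma(v+2)/\Gamma(z+v+2)$. Using \eqref{eq:HG} below, we obtain, for $\Re(z)>-2$ and $z\notin\{0,1,2,\dots\}$,
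\[\Ebb{I_\phi^z(t)}=\frac{\Gamma(z+2)e^{-t}}{\Gamma(-z)}\left(\sum_{k\geq0}\frac{\Gamma(k-z)(k+1)^z}{(k+1)!}e^{\frac t{k+1}}+\IntOI\frac{v^z\,\Gamma(v)}{\Gamma(z+v+2)}e^{-\frac tv}dv\right).\]

\section{Proofs}\label{sec:proofs}

The first lemma is essentially known, see \cite{CPY,PS,SV}. We include a proof because we need it on the boundary of $D_\phi$ too.

\begin{lemma}\label{lem:moments}
For real $a$ and $t\in(0,\infty]$, we have $\Eb[I_\phi^a(t)]<\infty$ if and only if $a\in D_\phi$. If $\Re(z)-1\in D_\phi$, then
\begin{equation}\label{eq:rec}
z\,\Ebb{I_\phi^{z-1}}=\phi(z)\Ebb{I_\phi^z}.
\end{equation}
If $\phi(0)=0$, then $\Eb[I_\phi^{-1}]=\phi'(0+)$.
\end{lemma}

\begin{proof}
Let first $t=\infty$. Finiteness for $a>-1$, and \eqref{eq:rec} for $\Re(z)>0$, come from \eqref{eq:Mellin}. Letting $z\downarrow0$ gives $\Eb[I_\phi^{-1}]=\lim_{z\downarrow0}\phi(z)/z$. This settles $a=-1$, and also every $a$ if $\phi(0)>0$. So assume $\phi(0)=0$.

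Suppose that $a=\Re(z)\leq0$, $a-1\in D_\phi$ and $\Eb[I_\phi^a]<\infty$. Then $\Eb[e^{-a\xi_s}]=e^{-\phi(a)s}<\infty$. The variable $R_s=\int_s^\infty e^{-\xi_u}du$ is the product of $e^{-\xi_s}$ and an independent copy of $I_\phi$. Taking expectations in $R_0^z-R_r^z=z\int_0^re^{-\xi_s}R_s^{z-1}ds$, we get
\[\bigl(1-e^{-\phi(z)r}\bigr)\Ebb{I_\phi^z}=z\,\Ebb{I_\phi^{z-1}}\int_0^re^{-\phi(z)s}ds.\]
For real $z<0$ this is justified by Tonelli's theorem and shows that $\Eb[I_\phi^{a-1}]<\infty$, which we already know for $a=0$. Fubini's theorem then justifies it for complex $z$. Dividing by $r$ and letting $r\downarrow0$ gives \eqref{eq:rec}. By induction, the moments are finite on $D_\phi$ and \eqref{eq:rec} holds as stated.

Conversely, let $a<-1$ and $a\notin D_\phi$. Let $T$ and $Y$ be the time and the size of the first jump larger than $1$. They are independent, $T$ is exponential, and $I_\phi\leq T+e^{-Y}I'$, where $I'$ is a copy of $I_\phi$ independent of $(T,Y)$. Restricting to $\{T\leq e^{-Y}\}$ gives, for some $c>0$,
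\[\Ebb{I_\phi^a}\geq c\,\Ebb{(1+I')^a}\Ebb{e^{-(a+1)Y}}=\infty.\]

Finally, let $t<\infty$. Only $a<0$ needs attention. We have $I_\phi=I_\phi(t)+e^{-\xi_t}I'$ with a copy $I'$ of $I_\phi$ independent of $(\xi_s)_{s\leq t}$, and $I_\phi(t)\geq te^{-\xi_t}$. Hence $I_\phi(t)\leq I_\phi\leq I_\phi(t)(1+I'/t)$, so $\Eb[I_\phi^a(t)]$ and $\Eb[I_\phi^a]$ are finite together.
\end{proof}

Next, we identify the coefficients as Mellin transforms of the functions \eqref{eq:p}. From the L\'evy measure of $\phi_{(k)}$ we see that $a\in D_\phi$ implies $a-k\in D_{\phi_{(k)}}$. Therefore, for $a=\Re(z)\in D_\phi$ with $a<k$, the integral
\begin{equation}\label{eq:Gk}
G_k(z):=\IntOI s^{-z-1}p_k(s)ds=\frac{\Gamma(k-z)}{\Delta_k}\Ebb{J_k^{z-k}}
\end{equation}
converges absolutely.

\begin{lemma}\label{lem:Gk}
Let $k\geq0$, $a=\Re(z)\in D_\phi$ and $a<k$. Then
\begin{equation}\label{eq:HG}
H_k(z)=\frac{G_k(z)}{\Gamma(-z)}.
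\end{equation}
If also $a-1\in D_\phi$, then
\begin{equation}\label{eq:Grec}
G_k(z-1)=\bigl(\lambda_k-\phi(z)\bigr)G_k(z).
\end{equation}
Moreover, $G_k(0)=\phi'(k)/\lambda_k$ for $k\geq1$.
\end{lemma}

\begin{proof}
The product in \eqref{eq:H} is $\prod_{l=0}^{k-1}(-\phi_{(k)}(z-l))$. Applying \eqref{eq:rec} to $\phi_{(k)}$ at $z,z-1,\dots,z-k+1$, we obtain
\[\Delta_kH_k(z)=\Ebb{J_k^{z-k}}\prod_{l=0}^{k-1}(l-z),\]
which is \eqref{eq:HG}. One more application, at $z-k$, gives \eqref{eq:Grec}. For $k\geq1$, Lemma \ref{lem:moments} yields $\Eb[J_k^{-1}]=\phi'(k)$ and $l\,\Eb[J_k^{-l-1}]=(\lambda_k-\lambda_{k-l})\Eb[J_k^{-l}]$ for $1\leq l\leq k-1$. Hence $(k-1)!\,\Eb[J_k^{-k}]=\phi'(k)\Delta_k/\lambda_k$, which is the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terms}]
For $k\geq1$, let $X_k$ be a positive random variable such that $\lambda_k/X_k$ has the probability density $p_k(s)/(sG_k(0))$. In their respective ranges, \eqref{eq:HG} and \eqref{eq:Grec} read
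\begin{equation}\label{eq:X}
H_k(z)=\frac{\phi'(k)}{\Gamma(-z)\lambda_k^{z+1}}\Ebb{X_k^z},\qquad \Ebb{X_k^{z-1}}=\left(1-\frac{\phi(z)}{\lambda_k}\right)\Ebb{X_k^z}.
\end{equation}
In particular, for integers $0\leq l<k$,
\begin{equation}\label{eq:Xint}
\Ebb{X_k^l}=\prod_{j=1}^l\left(1-\frac{\lambda_j}{\lambda_k}\right)^{-1}.
\end{equation}
If $a>0$, Jensen's inequality gives $\Eb[X_k^a]\leq\Eb[X_k^m]^{a/m}\leq(1-\lambda_m/\lambda_k)^{-a}$. Letting $z\downarrow0$ in the second relation of \eqref{eq:X} shows that $\Eb[X_k^{-1}]\leq1$. Hence $\Eb[X_k^a]\leq1$ for $-1<a\leq0$, which is the same bound with $m=0$. This proves \eqref{eq:bound}. Next, $x^{-1}(x-\lambda_m)^{-a}$ decreases on $(\lambda_m,\infty)$ and, by concavity of $\phi$,
\begin{equation}\label{eq:conc}
\phi'(k)e^{-\lambda_kt}\leq\int_{\lambda_{k-1}}^{\lambda_k}e^{-xt}dx,\qquad k\geq1.
\end{equation}
Summing over $k>n$ gives \eqref{eq:tail}.

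Let $\lambda=\infty$. By \eqref{eq:Xint} and the binomial formula, $\Eb[(X_k-1)^l]=\mathrm{O}(1/\lambda_k)$ for each $l\geq1$. If $a\geq0$ and $l\geq\max\{a,2\}$ is an even integer, then
\[|x^z-1-z(x-1)|\leq C\bigl((x-1)^2+(x-1)^l\bigr),\qquad x>0,\]
with $C$ independent of $x$. Thus $\Eb[X_k^z]=1+\mathrm{O}(1/\lambda_k)$. Finitely many applications of the second relation in \eqref{eq:X} extend this to all $a\in D_\phi$, and \eqref{eq:asymp} follows.
\end{proof}

The function \eqref{eq:G} has properties parallel to those of $G_k$.

\begin{lemma}\label{lem:Gx}
Let $\lambda<\infty$ and $x>\lambda$. The product \eqref{eq:G} converges absolutely for $\Re(z)\in D_\phi$, and there is a positive random variable $V_x$, whose law is measurable in $x$, such that
\[G(x,z)=x^{-1}\Ebb{V_x^{-z}},\qquad \Re(z)\in D_\phi.\]
If $\Re(z)-1\in D_\phi$, then $G(x,z-1)=(x-\phi(z))G(x,z)$.
\end{lemma}

\begin{proof}
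For $j>|a|$ we have $|\phi(j+z)-\phi(j)|\leq|z|\phi'(j-|a|)$. This is summable because $\phi'$ is decreasing and integrable at infinity, so the product converges absolutely. As $\phi(z)=\lambda-\IntOI e^{-zy}\mu(dy)$, its $j$th factor is $\Eb[e^{-zY_j}]$, where $Y_j$ has the law
\[\frac{(x-\lambda)\delta_0(dy)+e^{-jy}\mu(dy)}{x-\phi(j)}.\]
Take the $Y_j$ independent. Their sum is finite, since $\Eb[Y_j]\leq\phi'(j)/(x-\lambda)$. Put $V_x=(x-\lambda)\exp(\sum_jY_j)$. The representation follows by monotone convergence for real $z<0$, and then by dominated convergence in general. The recurrence is obtained by shifting the index in the product and using $\phi(n+z)\to\lambda$.
\end{proof}

We come to the key step. Recall that a Stieltjes function has the form
\[L(q)=c+\int_{[0,\infty)}\frac{\sigma(dx)}{q+x},\qquad q>0,\]
with $c\geq0$ and a positive measure $\sigma$. A positive function is Stieltjes if it has a limit in $[0,\infty]$ at $0+$ and extends holomorphically to $\Cb\setminus(-\infty,0]$ with $\Im(L(q))\leq0$ for $\Im(q)>0$. Finite pointwise limits of Stieltjes functions are Stieltjes. See \cite[Corollary 7.4 and Theorem 2.2]{SSV} for these two facts. By the classical inversion formula, as $y\downarrow0$, the measures $-\pi^{-1}\Im(L(-x+iy))dx$ converge vaguely to $\sigma$, and $iyL(-x+iy)\to\sigma(\{x\})$.

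\begin{lemma}\label{lem:key}
Formula \eqref{eq:main} holds for $z=-w$ with $w\in(0,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: the Stieltjes property.} Put $\eta_j=\phi(j-w)$, so that $\lambda_{j-1}<\eta_j<\lambda_j$ for $j\geq1$. Additional killing at rate $q>0$ replaces $\phi$ by $\phi+q$. Hence, by \eqref{eq:Mellin} and \eqref{eq:Gauss},
\begin{equation}\label{eq:L}
L(q):=\IntOI e^{-qt}\Ebb{I_\phi^{-w}(t)}dt=\frac1q\Ebb{I_{\phi+q}^{-w}}=\Gamma(1-w)\lim_{n\to\infty}L_n(q),
\end{equation}
where
\[L_n(q):=\frac{(q+\lambda_n)^w}{q}\prod_{j=1}^n\frac{q+\eta_j}{q+\lambda_j}.\]
For $\Im(q)>0$, the function $\theta(x)=\arg(q+x)\in(0,\pi)$ is decreasing. An argument of $L_n(q)$ is
\[-\theta(0)+\sum_{j=1}^n\bigl(\theta(\eta_j)-\theta(\lambda_j)\bigr)+w\theta(\lambda_n)
=-\sum_{j=1}^n\bigl(\theta(\lambda_{j-1})-\theta(\eta_j)\bigr)-(1-w)\theta(\lambda_n).\]
The left-hand side exceeds $-\pi$ and the right-hand side is negative. Thus each $L_n$ is Stieltjes, and so is $L$. Being the Laplace transform of a function, $L$ vanishes at infinity, that is, $c=0$. By uniqueness of Laplace transforms and continuity in $t$,
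\begin{equation}\label{eq:sigma}
\Ebb{I_\phi^{-w}(t)}=\int_{[0,\infty)}e^{-xt}\sigma(dx),\qquad t>0.
\end{equation}

\emph{Step 2: the measure $\sigma$ on $[0,\lambda)$.} Fix $k\geq0$ and take the first $k$ factors out of the product in $L_n$. Applying \eqref{eq:Mellin} and \eqref{eq:Gauss} to $\phi(k+\cdot)+q=\phi_{(k)}+(q+\lambda_k)$, we find
\begin{equation}\label{eq:shift}
L(q)=\frac{\prod_{j=1}^k(q+\eta_j)}{\prod_{j=0}^k(q+\lambda_j)}F_k(q+\lambda_k),\qquad F_k(r):=r\IntOI e^{-rt}\Ebb{I_{\phi_{(k)}}^{-w}(t)}dt.
\end{equation}
The function $F_k$ is holomorphic on $\Re(r)>0$ and real on $(0,\infty)$, and $F_k(0+)=\Eb[J_k^{-w}]$. Since $k$ is arbitrary, $L$ extends meromorphically to $\Re(q)>-\lambda$. The extension is real on the real axis and has no singularities other than simple poles at the points $-\lambda_k$. By the inversion formula, the restriction of $\sigma$ to $[0,\lambda)$ is carried by the points $\lambda_k$, and their masses are the residues. Letting $q\downarrow-\lambda_k$ in \eqref{eq:shift}, we get
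\[\sigma(\{\lambda_k\})=\frac{\prod_{j=1}^k(\eta_j-\lambda_k)}{\prod_{j=0}^{k-1}(\lambda_j-\lambda_k)}\Ebb{J_k^{-w}}=H_k(-w).\]
This completes the proof if $\lambda=\infty$.

\emph{Step 3: the measure $\sigma$ on $[\lambda,\infty)$.} Let $\lambda<\infty$. As $\sum_j(\lambda_j-\eta_j)\leq\lambda$, the product $P(q)=\prod_{j\geq1}(q+\eta_j)/(q+\lambda_j)$ converges locally uniformly off $[-\lambda,0]$, and
\[L(q)=\Gamma(1-w)\,q^{-1}(q+\lambda)^wP(q),\qquad q\in\Cb\setminus(-\infty,0].\]
Hence, on $(\lambda,\infty)$, the measure $\sigma$ has the density
\[\Gamma(1-w)\frac{\sin\pi w}{\pi}\,\frac{(x-\lambda)^w}{x}P(-x)=\frac{G(x,-w)}{\Gamma(w)}.\]
It remains to exclude an atom at $\lambda$. For $q=-\lambda+iy$ with $y>0$, we have $|q+\eta_j|\leq|q+\lambda_{j-1}|$. By telescoping, $|P(q)|\leq|q|/y$. Thus $|yL(q)|\leq\Gamma(1-w)y^w\to0$, and $\sigma(\{\lambda\})=0$. Now \eqref{eq:sigma} is \eqref{eq:main}.
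\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $t>0$ and consider the positive measures on $(0,\infty)$
\[\nu_1(ds)=\Ebb{e^{-sI_\phi(t)}}\frac{ds}s,\qquad
\nu_2(ds)=\sum_{k\geq0}e^{-\lambda_kt}p_k(s)\frac{ds}s+\int_\lambda^\infty e^{-xt}\,\Pb(V_x\in ds)\frac{dx}x.\]
For $w\in(0,1)$, Lemmas \ref{lem:Gk}--\ref{lem:key} and Tonelli's theorem give
\[\int s^w\nu_1(ds)=\Gamma(w)\Ebb{I_\phi^{-w}(t)}=\int s^w\nu_2(ds)<\infty.\]
The images of the finite measures $s^{1/2}\nu_1(ds)$ and $s^{1/2}\nu_2(ds)$ under $\ln$ thus have the same moment generating function near $0$. Consequently,
\begin{equation}\label{eq:nu}
\nu_1=\nu_2.
\end{equation}

Let $a=\Re(z)\in D_\phi$ be negative. By Lemma \ref{lem:moments}, $s^{-z}$ is integrable with respect to $\nu_1$, and hence to $\nu_2$. Fubini's theorem yields
\[\Gamma(-z)\Ebb{I_\phi^z(t)}=\sum_{k\geq0}G_k(z)e^{-\lambda_kt}+\int_\lambda^\infty G(x,z)e^{-xt}dx,\]
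with absolute convergence. In view of \eqref{eq:HG}, this is \eqref{eq:main}.

To cover $a\geq0$, we check that both sides of \eqref{eq:main} are holomorphic on $\Re(z)>-1$. This is clear for the left-hand side, for each $H_k$ and, by Lemma \ref{lem:Gx}, for each $G(x,\cdot)$. On a compact subset of this half-plane, \eqref{eq:bound} gives $|H_k(z)|\leq C\phi'(k)$ for all large $k$. By \eqref{eq:conc}, the series converges there absolutely and uniformly. If $\lambda<\infty$, fix $a_1\in(-1,0)$ and an integer $N\geq1$. For $a_1\leq a\leq a_1+N$, Lemma \ref{lem:Gx} gives
\[|G(x,z)|\leq G(x,a_1)+G(x,a_1+N)\leq\Bigl(1+\bigl(\lambda-\phi(a_1+N)\bigr)^{-N}\Bigr)G(x,a_1).\]
The last function is integrable against $e^{-xt}dx$ on $(\lambda,\infty)$ by Lemma \ref{lem:key}. So the integral converges absolutely and is holomorphic, and \eqref{eq:main} extends by the identity theorem.

Positivity of $G$ for real $z$ is contained in Lemma \ref{lem:Gx}. The final assertion follows, since $1/\Gamma(-z)$ vanishes only at $z=0,1,2,\dots$
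\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:neg}]
Here $\phi(0)=0$. We have $G_0(-1)=\Eb[I_\phi^{-1}]=\phi'(0+)$, $G_k(-1)=\lambda_kG_k(0)=\phi'(k)$ for $k\geq1$, and $G(x,-1)=xG(x,0)=1$. The recurrences of Lemmas \ref{lem:Gk} and \ref{lem:Gx} give $G_k(-n)=\phi'(k)Q_n(\lambda_k)$ and $G(x,-n)=Q_n(x)$. It remains to substitute in \eqref{eq:HG} and \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LT}]
Let $\lambda=\infty$. By \eqref{eq:nu}, for almost every $s$, formula \eqref{eq:LT} holds at all rational $t>0$. Letting $t\downarrow0$ gives $\sum_kp_k(s)=1$ for these $s$. As the $p_k$ are continuous and positive, $\sum_kp_k(s)\leq1$ for every $s$. The terms of \eqref{eq:LT} with $k>n$ therefore add up to at most $e^{-\lambda_{n+1}t}$, so the series is continuous in $(s,t)\in(0,\infty)^2$. Hence \eqref{eq:LT} holds for all $s,t>0$. Letting $t\downarrow0$ once more gives $\sum_kp_k(s)=1$ for all $s>0$.

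Let $\lambda<\infty$. We apply the above to $\phi(z)+\varepsilon z$ and mark the corresponding quantities by $\varepsilon$. As $\varepsilon\downarrow0$, the functionals $\int_0^te^{-\xi_u-\varepsilon u}du$ increase to $I_\phi(t)$. Since $\Eb[e^{-sI_\phi(t)}]\to1$ as $t\downarrow0$, the continuity theorem shows that $\sum_kp^\varepsilon_k(s)\delta_{\lambda_k+\varepsilon k}$ converges weakly to a probability measure with Laplace transform $t\mapsto\Eb[e^{-sI_\phi(t)}]$. Also $\phi^\varepsilon_{(k)}(z)=\phi_{(k)}(z)+\varepsilon z$, so that $p_k^\varepsilon(s)\to p_k(s)$ for each $k$. A continuous function with compact support in $[0,\lambda)$ vanishes at $\lambda_k+\varepsilon k$ for all $k$ beyond a bound independent of $\varepsilon$. Testing against such functions identifies the limit on $[0,\lambda)$.
\end{proof}

We finish with the symmetric case.

\begin{proof}[Proof of Theorem \ref{thm:sym}]
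\emph{Step 1: the Laplace transform in time.} For $q>0$, define
\[U_q(dx)=\IntOI e^{-qt}\,\Pb(\xi_t\in dx)\frac{dt}t\quad\text{on }(0,\infty),\qquad \kappa(v)=\sqrt q\,\exp\left(\int(1-e^{-vx})U_q(dx)\right).\]
By symmetry, both Wiener--Hopf factors of $\Psi-q$ can be taken equal to the Bernstein function $\kappa$. The formula of Patie and Savov \cite[Theorem 2.4]{PS} then states that
\begin{equation}\label{eq:PS}
q\IntOI e^{-qt}\Ebb{I_\Psi^z(t)}dt=\sqrt q\,\Gamma(z+1)\frac{W_\kappa(-z)}{W_\kappa(z+1)},\qquad -1<\Re(z)<0.
\end{equation}
See \cite[Section 2.2]{MS1} for these facts in a form that includes compound Poisson processes.

Put $h_z(x)=(1-e^{-zx})/(e^x-1)-z$, which is $\mathrm{O}(\min\{x,1\})$ when $\Re(z)>-1$. For $\kappa$, the $n$th term of the sequence in \eqref{eq:Gauss} is $q^{z/2}\exp(-\int(1-e^{-nx})h_z(x)U_q(dx))$. By dominated convergence,
\[W_\kappa(z+1)=q^{z/2}\exp\left(-\int h_z(x)U_q(dx)\right),\]
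a version of the known Malmst\'en-type formula, see \cite{HY} and \cite[Section 2]{MS2}. Let $\zeta=z+1/2$. The classical integral \cite[3.983.1]{GR}, continued analytically in $z$, reads
\begin{equation}\label{eq:Fourier}
\IntOI\cos(ux)\rho_z(u)du=\frac{\sinh\zeta x}{2\sinh(x/2)},\qquad \IntOI\rho_z(u)du=\zeta.
\end{equation}
Hence
\[h_z(x)-h_{-1-z}(x)=\frac{\sinh\zeta x}{\sinh(x/2)}-2\zeta=-2\IntOI(1-\cos ux)\rho_z(u)du.\]
By symmetry and Frullani's integral, $2\int(1-\cos ux)U_q(dx)=\ln(1+\psi(u)/q)$. Fubini's theorem applies, because $\rho_z$ decays exponentially and $\psi(u)\leq C(1+u^2)$. So \eqref{eq:PS} becomes
\begin{equation}\label{eq:S}
\IntOI e^{-qt}\,\frac{\Ebb{I_\Psi^z(t)}}{\Gamma(z+1)}dt=S(q):=\frac1{\sqrt q}\exp\left(-\IntOI\log(q+\psi(u))\rho_z(u)du\right).
\end{equation}
The function $S$ is holomorphic on $\Cb\setminus(-\infty,0]$.

\emph{Step 2: a bound on $S$.} Let $\alpha=a+1/2\in(-1/2,1/2)$ and $\gamma=a+1\in(0,1)$. From $2\rho_z(u)=\tan\pi(\zeta+iu)+\tan\pi(\zeta-iu)$ we get
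\[2\,\Re(\rho_z(u))=\rho_a(u+b)+\rho_a(u-b).\]
The function $\rho_a$ is even and of constant sign. By \eqref{eq:Fourier}, $\Re(\rho_z(u))du=\alpha\,\tau(du)$ on $(0,\infty)$, for a probability measure $\tau$ with an exponentially decaying tail; if $\alpha=0$, any such $\tau$ will do. Since $|\arg(q+\psi(u))|<\pi$ and $\rho_z$ is integrable, Jensen's inequality gives
\[|S(q)|\leq C|q|^{-1/2}\int|q+\psi(u)|^{-\alpha}\tau(du).\]
Write $x=|q|$ and let $y\geq0$. If $\alpha\leq0$, then $|q+y|^{-\alpha}\leq x^{-\alpha}+y^{-\alpha}$. If $\alpha>0$, then
\[x^{-1/2}|q+y|^{-\alpha}\leq x^{-1/2}|x-y|^{-\alpha}\leq x^{-\gamma}+|x-y|^{-\gamma}.\]
In both cases, on the whole slit plane,
\begin{equation}\label{eq:Theta}
|S(q)|\leq\Theta(x):=C\left(x^{-1/2}+x^{-\gamma}+\int|x-\psi(u)|^{-\gamma}\tau(du)\right).
\end{equation}
In a sector $|\arg q|\leq\vartheta<\pi$ we have $|q+y|\geq c_\vartheta x$, so there $|S(q)|\leq C_\vartheta(x^{-1/2}+x^{-\gamma})$.

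The integrals $\IntOI|x-y|^{-\gamma}(1+x)^{-1}dx$ are bounded in $y\geq0$. Indeed, the region $|x-y|\leq1$ contributes at most $2/(1-\gamma)$, and elsewhere the integrand is at most $|x-y|^{-1-\gamma}+(1+x)^{-1-\gamma}$. Therefore $\IntOI\Theta(x)(1+x)^{-1}dx<\infty$.

\emph{Step 3: inversion.} Let $q>0$ and $\vartheta\in(\pi/2,\pi)$. We apply Cauchy's formula in the sector of half-angle $\vartheta$. The small and large arcs are negligible by the sectorial bound, so
\[S(q)=\frac1{2\pi i}\IntOI\left(\frac{S(xe^{-i\vartheta})}{x-qe^{i\vartheta}}-\frac{S(xe^{i\vartheta})}{x-qe^{-i\vartheta}}\right)dx.\]
Integrating in $x$ over bounded intervals shows that $\IntOI\bigl|\ln|x-\psi(u)|\,\rho_z(u)\bigr|du<\infty$ for almost every $x$. For these $x$, the bounds $|x-\psi|\leq|xe^{\pm i\vartheta}+\psi|\leq x+\psi$ and dominated convergence give
\[\lim_{\vartheta\uparrow\pi}S(xe^{\pm i\vartheta})=\mp i\,x^{-1/2}e^{-B_z(x)\mp i\pi A_z(x)}.\]
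By \eqref{eq:Theta} and $|x-qe^{\pm i\vartheta}|\geq\sqrt{x^2+q^2}$, we may let $\vartheta\uparrow\pi$ under the integral. This yields
\[S(q)=\IntOI\frac{g(x)}{x+q}dx,\qquad g(x):=\frac{\cos(\pi A_z(x))e^{-B_z(x)}}{\pi\sqrt x},\qquad |g|\leq\Theta.\]
Thus $S$ is the Laplace transform of $t\mapsto\IntOI e^{-xt}g(x)dx$. Comparing with \eqref{eq:S} and using continuity in $t$, we obtain \eqref{eq:sym}. Finally, for real $z$ we have $|A_z(x)|\leq|z+1/2|<1/2$, so $g>0$.
\end{proof}

\end{document}
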